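\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf The avalanche exponents of invasion percolation\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Invasion percolation grows a cluster by repeatedly adding the boundary site of smallest random weight. The growth is intermittent: a heavy site is followed by a run of lighter ones, called an avalanche. Between 1989 and 1996, Roux--Guyon, Maslov and Paczuski--Maslov--Bak predicted power laws for these avalanches. In this paper, we establish such laws in two dimensions. We find, up to constants, the tails of the sizes of critical, forward and backward avalanches, and of the distance between consecutively invaded sites. On the triangular lattice the four exponents are $146/91$, $2$, $127/91$ and $7/4$. The forward exponent is also $2$ for the bond model on $\ZZ^2$.
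\end{abstract}

\section{Introduction}

\subsection{The model}

Invasion percolation describes the slow displacement of one fluid by another in a porous medium \cite{WW}, and it is a basic example of self-organized criticality. We study it on a graph $\LL$ which is either the triangular lattice or the line graph of $\ZZ^2$. The sites of the line graph are the bonds of $\ZZ^2$, placed at their midpoints, so this case is the usual bond model. Both graphs have degree six and critical probability $p_c=1/2$.

Fix a site $o$ and give the other sites independent weights $\omega(v)$, uniform on $[0,1]$. Put $v_0=o$. For $t\ge1$, let $v_t$ be the lightest site on the boundary of $G_{t-1}=\{v_0,\dots,v_{t-1}\}$, that is, among the sites outside $G_{t-1}$ and adjacent to it. Write $x_t=\omega(v_t)$, with the convention $x_0=\omega(o)=1$.

The rigorous theory goes back to Chayes--Chayes--Newman \cite{CCN}, whose results show that the empirical law of $x_1,\dots,x_n$ approaches the uniform law on $[0,p_c]$. Most later work concerns the final cluster: its volume \cite{Z,J}, its ponds and outlets \cite{BJV,DSV,DS}, its scaling limit \cite{GPS}, and its spatial distribution in high dimensions \cite{MSF}. Bock--Damron \cite{BD} considered finite times, and proved that the planar acceptance profile at $p_c$ stays away from zero and one.

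Our subject is the order in which the weights arrive. For $q\le p_c$, each step $t$ with $x_t>q$ starts a \emph{$q$-avalanche}, with \emph{gate} $v_t$ and size
\[
a_t(q)=\min\{k\ge1: x_{t+k}>q\}.
\]
Each step $t\ge1$ also has a \emph{forward avalanche}, a \emph{backward avalanche} and a \emph{jump}, of sizes
\[
f_t=\min\{k\ge1:x_{t+k}>x_t\},\qquad b_t=\min\{k\ge1:x_{t-k}>x_t\},\qquad j_t=|v_t-v_{t-1}|.
\]
Here $\min\emptyset=\infty$. Let $N^a_n(q,s)$ be the number of $t\in\{1,\dots,n\}$ with $x_t>q$ and $a_t(q)\ge s$. Let $N_n^f(s)$, $N_n^b(s)$ and $N^j_n(s)$ be the numbers of $t\in\{1,\dots,n\}$ with $f_t\ge s$, $b_t\ge s$ and $j_t\ge s$.

The four sizes have long been conjectured to follow power laws \cite{RG,M,PMB}. The exponents $\tau,\tau_f,\tau_b,\tau_j$ are defined so that an exponent $\tau$ corresponds to a tail $s^{1-\tau}$, and $\tau$ itself refers to $q=p_c$. Maslov \cite{M} predicted that
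\begin{equation}\label{eq:maslov}
\tau_f=2,\qquad \tau_b=3-\tau,\qquad \tau_j=1+D(2-\tau),
\end{equation}
where $D$ is the dimension of the cluster. To our knowledge, none of these exponents has been rigorously determined on a Euclidean lattice. Our main result gives all four.

\begin{theorem}\label{thm:main}
Let $\LL$ be the triangular lattice and let $\gamma,\eta\in(0,1)$. There is $K$ such that for each $n\ge K$, with probability at least $1-\eta$, the quantities
\[
s^{55/91}\,\frac{N_n^a(p_c,s)}{N^a_n(p_c,1)},\qquad s\,\frac{N^f_n(s)}{n},\qquad s^{36/91}\,\frac{N_n^b(s)}{n},\qquad s^{36/91}\,\frac{N_n^j(s^{48/91})}{n}
\]
lie between $K^{-1}s^{-\eta}$ and $Ks^\eta$ for all $1\le s\le n^\gamma$. In this sense
\[
\tau=\frac{146}{91},\qquad \tau_f=2,\qquad \tau_b=\frac{127}{91},\qquad \tau_j=\frac74 .
\]
The statement about $N^f_n$ also holds for the bond model on $\ZZ^2$.
\end{theorem}

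Since $D=91/48$, these values satisfy \eqref{eq:maslov}.

Physicists have studied the time structure of the invasion since the simulations of \cite{FFAJ}. Their scaling arguments lead to formulas of the type $\tau=1+(D'-1/\nu)/D$, where $\nu=4/3$ and $D'$ is the dimension of the part of the boundary regarded as active; see \cite{RG,MRC,M,PMB}. The hull dimension $D'=7/4$ gives $139/91\approx1.527$, a value often quoted for planar invasion. Theorem~\ref{thm:main} shows that for the model above, which has no trapping rule, the correct choice is $D'=D$, and $\tau\approx1.604$.

Theorem~\ref{thm:main} follows from sharper estimates, valid on both lattices, which we state next.

\subsection{Avalanches and near-critical scales}

A site is \emph{$u$-open} if its weight is at most $u$, and \emph{$u$-closed} otherwise. Let $\pi_1(r)$ and $\pi_4(r)$ be the one-arm and alternating four-arm probabilities to distance $r$ at $p_c$. By the estimates in Section~\ref{sec:prelim}, we can fix continuous functions on $[1,\infty)$, the first strictly increasing and the second strictly decreasing, with
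\[
V(r)\asymp r^2\pi_1(r),\quad V(1)=1,\qquad\qquad \eps(r)\asymp\frac1{r^2\pi_4(r)},\quad\eps(1)=\frac14 .
\]
They are the volume of a large critical cluster and the width of the critical window at scale $r$. Set
\[
\ell(s)=V^{-1}(s),\qquad \delta(s)=\eps(\ell(s)),\qquad L(u)=\eps^{-1}(|u-p_c|),
\]
with $L(p_c)=\infty$, and $L(u)=1$ if $|u-p_c|>1/4$. By Kesten's scaling relation \cite{K87}, $L$ is comparable to the usual correlation length.

\begin{theorem}\label{thm:sharp}
Let $\LL$ be either lattice and let $\gamma\in(0,1)$. There are $c_0,c,C>0$ such that for all $n\ge2$, $1\le s\le n^\gamma$ and $1\le\lambda\le n$,
\[
\PP(\Phi/\lambda\le N\le\lambda\Phi)\ge1-C\lambda^{-c}
\]
in each of the following cases:
\begin{enumerate}[(a)]
\item $N=N^a_n(q,s)$ and $\Phi=\dfrac{n\,(p_c-q+\delta(n))}{s\,\delta(s)}$, where $0\le p_c-q\le c_0\delta(s)$;
\item $N=N_n^f(s)$ and $\Phi=n/s$;
\item $N=N_n^b(s)$ and $\Phi=n\delta(s)$;
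\item $N=N_n^j(\ell(s))$ and $\Phi=n\delta(s)$.
\end{enumerate}
Moreover, if $q<p_c$ and $s\ge s_q:=V(L(q))$, then
\begin{equation}\label{eq:cutoff}
\PP\big(N_n^a(q,s)>\lambda(ns_q/s^2+\log n)\big)\le C\lambda^{-c}.
\end{equation}
\end{theorem}

On the triangular lattice, $\pi_1(r)=r^{-5/48+o(1)}$ and $\pi_4(r)=r^{-5/4+o(1)}$ \cite{LSW,SW}. Therefore $\ell(s)=s^{48/91+o(1)}$ and $\delta(s)=s^{-36/91+o(1)}$. To deduce Theorem~\ref{thm:main}, apply Theorem~\ref{thm:sharp}, with a slightly larger $\gamma$, at $s=2^i$ and $\lambda=\Lambda2^{i\eta/4}$. The failure probabilities sum to less than $\eta$ if $\Lambda$ is large, and monotonicity in $s$ covers the remaining values.

Two further exponents can be read off. By \eqref{eq:cutoff}, the power law for $q$-avalanches is cut off at size $s_q$, which is $(p_c-q)^{-91/36+o(1)}$ on the triangular lattice. By (a) with $s=1$, the proportion of steps with $x_t>p_c$ is of order $\delta(n)$. On the triangular lattice this is $n^{-36/91+o(1)}$, in agreement with the gap exponent proposed in \cite{WW,WB}.

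Our results concern tails. We do not prove that the empirical laws converge, or estimate individual point probabilities. We also do not address Maslov's prediction that $\tau_f=2$ in higher dimensions.

\subsection{Notation and outline of the paper}

We place $o$ at the origin and write $|\cdot|$ for the maximum norm. Let $B(v,r)$ be the set of sites within distance $r$ of $v$, and let $\Ann(v;r,R)=B(v,R)\setminus B(v,r)$. The center is omitted when it is $o$. Open paths and circuits are taken in $\LL$, and closed ones in its matching graph. For the bond model these are the usual primal and dual paths and circuits.

Let $r_0$ be a large fixed constant. A \emph{crossing} of an annulus is a path in it joining its two boundaries. We write $\pi_j(r,R)$ for the critical $j$-arm probability in $\Ann(r\vee r_0,R)$, and $\pi_j(R)=\pi_j(r_0,R)$. When the outer radius is less than twice the inner one, we regard crossing requirements as void and the probability as one. The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such constants.

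The proof builds on an idea of Bock--Damron \cite{BD}. They make one bond, with weight in the critical window, the only gap in a closed circuit, and they put a large cluster behind it. Innermost and outermost circuits keep the remaining weights independent. They need a single such bond, at the scale of the whole invasion. Such a bond is the gate of an avalanche, and we will count gates at all smaller scales.

Section~\ref{sec:prelim} collects percolation estimates and relates time to distance. Section~\ref{sec:lower} constructs many gates and proves the lower bounds. Section~\ref{sec:upper} proves the upper bounds. It uses J\'arai's decomposition by supercritical levels \cite{J}, arranged as in \cite{BD} so that the weight of one site remains free.

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{Preliminaries}\label{sec:prelim}

The following facts are known on both lattices; see \cite{K87,N} unless another source is given. The constants may depend on the fixed number $K$.

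\begin{enumerate}[1.]
\item (RSW) Let $u\in[1/4,3/4]$. Consider a rectangle of width at least $r_0$, aspect ratio at most $K$ and diameter at most $KL(u)$. It has a $u$-open crossing in the long direction with probability at least $c$, and the same is true for $u$-closed crossings. Circuits in annuli are obtained from this by the FKG inequality.

\item (Exponential decay) If $u\le p_c$, then $\Ann(v;r,2r)$ has a $u$-open crossing with probability at most $Ce^{-cr/L(u)}$. If $u\ge p_c$, a rectangle of width $r$ and aspect ratio at most $K$ has a $u$-open crossing in the long direction with probability at least $1-Ce^{-cr/L(u)}$.

\item (Arm estimates; see also \cite{BK}) There is $\theta\in(0,1)$ such that for $1\le r\le R$ and $j\in\{1,4\}$, we have $\pi_j(R)\asymp\pi_j(r)\pi_j(r,R)$ and
\begin{equation}\label{eq:arms}
\pi_1(r,R)\ge c(r/R)^{1/2},\qquad c(r/R)^{2-\theta}\le\pi_4(r,R)\le C(r/R)^\theta\pi_1(r,R).
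\end{equation}
Consequently, each of the functions $F=V$, $F=1/\eps$ and $F=V\eps$ satisfies
\begin{equation}\label{eq:growth}
c(R/r)^\theta\le F(R)/F(r)\le C(R/r)^2,\qquad 1\le r\le R.
\end{equation}
In particular, a sum of $F$ over dyadic scales is comparable to its last term.

\item (Stability) If $u\in[1/4,3/4]$ and $r_0\le r\le R\le KL(u)$, the probability of a $u$-open crossing of $\Ann(v;r,R)$ is comparable to $\pi_1(r,R)$. If $x\le p$ and $R\le \min\{L(x),L(p)\}$, the probability that this annulus has four disjoint crossings, alternately $p$-open and $x$-closed, is at most $C\pi_4(r,R)$. For the version with two levels, see \cite[Prop.~1.3]{GPS} and \cite[Lemma~6.3]{DSV}.

\item (Extension of four arms) Let $100r_0\le h\le L(u)$ and $w\in\Ann(z;4h,5h)$. With probability at least $c\pi_4(h)$, the following paths exist. A $u$-closed path in $\Ann(z;3h,7h)$ forms, together with $w$, a circuit around $z$. Two $u$-open paths start next to $w$, one inside this circuit and one outside, and reach $B(z,h)$ and $B(z,16h)^c$ respectively.
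\end{enumerate}

We also use the Paley--Zygmund inequality: if $X\ge0$ and $\EE X^2\le C(\EE X)^2$, then $\PP(X\ge\EE X/2)\ge1/(4C)$. It applies to any binomial variable whose mean is bounded below.

Our first lemma produces many small circuits in one large cluster. Its proof is the second moment argument of \cite{K86}. Let $m\ge r_0$ and $R\ge100m$. Consider the two squares of radius $R/8$ centered at $(\pm5R/8,0)$, and in each choose a maximal set $Z^\pm$ of sites at mutual distances greater than $5m$. Call $z\in Z^+\cup Z^-$ \emph{attached at level $u$} if $\Ann(z;m,2m)$ contains a $u$-open circuit around $z$ which is joined, by a $u$-open path in $\Ann(R/4,2R)$, to the outer boundary of that annulus.

\begin{lemma}\label{lem:many}
There are $c_1,c>0$ such that if $R\le L(u)$, the following event $\mathcal M(m,R,u)$ has probability at least $c$. There is a $u$-open circuit around $o$ in $\Ann(R,2R)$, and each of $Z^\pm$ contains at least $c_1V(R)/V(m)$ sites attached at level $u$. The same holds with any other site as the center.
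\end{lemma}

\begin{proof}
Let $M$ be the number of attached sites in $Z^+$. A site $z$ is attached if there are open circuits in $\Ann(z;m,2m)$ and $\Ann(z;R/16,R/8)$, an open crossing of $\Ann(z;m,R/8)$, and an open crossing of a horizontal rectangle leading from $B(z,R/16)$ to the boundary of $B(2R)$. By FKG and items 1 and 4,
\[
\EE M\asymp(R/m)^2\pi_1(m,R)\asymp V(R)/V(m).
\]
Two attached sites at distance $d$ have open arms from distance $2m$ to distance $d/3$, in disjoint boxes. By \eqref{eq:arms}, this has probability at most
\[
C\pi_1(m,d)^2\le C(R/d)\,\pi_1(m,R)^2 .
\]
Summing over pairs gives $\EE M^2\le \EE M+C(\EE M)^2\le C(\EE M)^2$. Apply the Paley--Zygmund inequality, and do the same for $Z^-$. All the required events are increasing, so FKG completes the proof.
\end{proof}

Let $\Gamma_z$ be the outermost $u$-open circuit around $z$ in $\Ann(z;m,2m)$, when there is one. A path passing through the interior of $\Gamma_z$ can be rerouted along $\Gamma_z$. Thus $\mathcal M(m,R,u)$ and the set of attached sites are determined by these circuits and the weights on or outside them. Given this information,
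\begin{equation}\label{eq:fresh}
\text{the weights strictly inside the circuits $\Gamma_z$ are independent and uniform.}
\end{equation}

Next let $T_R=\min\{t:v_t\notin B(R)\}$. Suppose that $\Ann(R,2R)$ contains a $p$-open circuit $\mathcal D$ around $o$, and that $\Ann(3R,4R)$ contains a $p$-closed one. Then
\begin{equation}\label{eq:shield}
\text{the whole $p$-open cluster of $\mathcal D$ is invaded before time $T_{4R}$.}
\end{equation}
Indeed, when the invasion first takes a site of the closed circuit, it has already touched $\mathcal D$, and it has no $p$-open boundary site.

\begin{lemma}\label{lem:time}
For all $R,\lambda\ge1$,
\[
\PP(T_R\ge\lambda V(R))\le C/\lambda,\qquad \PP(T_R\le V(R)/\lambda)\le C\lambda^{-c}.
\]
\end{lemma}

\begin{proof}
The expected number of invaded sites in $B(R)$ is at most $CV(R)$. This is proved in \cite{J} for $\ZZ^2$. It is also the case $s=1$ of Proposition~\ref{prop:upper}(b), whose proof does not use the present lemma. Markov's inequality gives the first bound.

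For the second, we may assume that $\lambda$ is large and that $\lambda\le V(R)\le CR^2$. Consider the scales $R'=16^{-i}R/4$ with $1\le16^i\le\lambda^{1/10}$. All of them exceed $100r_0$. At each scale, with probability at least $c$, the event $\mathcal M(r_0,R',p_c)$ occurs and $\Ann(3R',4R')$ contains a $p_c$-closed circuit around $o$. These events are independent for different $i$. If one of them occurs, then \eqref{eq:shield} and \eqref{eq:growth} give
\[
T_R\ge cV(R')\ge c\lambda^{-1/5}V(R)>V(R)/\lambda.\qedhere
\]
\end{proof}

From now on $\ell=\ell(s)$. For $R\ge1$, define
\[
\Phi^a(R)=\frac{V(R)(p_c-q+\eps(R))}{s\,\delta(s)},\qquad \Phi^f(R)=\frac{V(R)}s,\qquad \Phi^b(R)=\Phi^j(R)=V(R)\delta(s).
\]
At $R=\ell(n)$ these are the quantities $\Phi$ of Theorem~\ref{thm:sharp}. Each satisfies \eqref{eq:growth}, and each is at least $c$ at $R=\ell$. Also, for $s\le n^\gamma$,
\begin{equation}\label{eq:room}
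\ell(n)/\ell\ge c(n/s)^{1/2}\ge cn^{(1-\gamma)/2}.
\end{equation}

\subsection{Lower bound}\label{sec:lower}

The goal of this section is the estimate
\begin{equation}\label{eq:lower}
\PP(N<\Phi/\lambda)\le C\lambda^{-c}
\end{equation}
in cases (a)--(d). Put $h=K\ell$, where the constant $K\ge100r_0$ is so large that $c_1V(h)/V(r_0)\ge s$ for every $s\ge1$. Choose $c_0\le1$ with $c_0\delta(s)\le\eps(h)$ for every $s$, and set $q_*=p_c-\eps(h)$.

A \emph{hole} of a $q$-open cluster is a site with weight in $(q,p_c]$ all of whose neighbors belong to that cluster. Holes will supply the long backward avalanches and the long jumps.

\begin{proposition}\label{prop:gates}
Let $q\in[q_*,p_c]$, $R\ge800h$ and $p=p_c+\eps(R)$. There is an event $\mathcal G_R$ of probability at least $c$, determined by which sites of $\Ann(R/4,4R)$ are open at the levels $q,p_c,p$, on which the following hold.
\begin{enumerate}[(i)]
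\item At least $c\Phi^a(R)$ distinct $q$-open clusters, each with at least $s$ sites, are invaded before time $T_{4R}$. No site is adjacent to two of them, and none is adjacent to $o$.
\item If $q=q_*$, each of these clusters has at least $cs\delta(s)$ disjoint pairs of holes, with the two holes of a pair at distance at least $2\ell$. These holes are invaded before time $T_{4R}$.
\end{enumerate}
\end{proposition}

We first derive \eqref{eq:lower} from the proposition. We may assume that $\lambda$ is large. In case (a) use the given $q$, and in the other cases use $q=q_*$. Let $R=\ell(n)$ and $\mu=\lambda^{(1-\gamma)/8}$, and consider the scales
\[
R_i=16^{-i}R/\mu,\qquad 1\le16^i\le\mu.
\]
By \eqref{eq:room}, $R_i\ge R/\mu^2\ge c\mu^2\ell\ge800h$. The events $\mathcal G_{R_i}$ are independent, so one of them occurs with probability at least $1-C\mu^{-c}$. By Lemma~\ref{lem:time}, $T_{4R_0}\le n$ with probability at least $1-C\mu^{-c}$. Let $R'=R_i$ for the smallest $i$ such that $\mathcal G_{R_i}$ occurs. By \eqref{eq:growth}, each of the four functions satisfies $\Phi(R')\ge c\mu^{-4}\Phi(R)$, and $\mu^4\le\lambda^{1/2}$. It therefore suffices to find $c\Phi(R')$ steps of the required kind before time $T_{4R'}$.

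\emph{Case (a).} Consider a cluster in (i). The first invaded site adjacent to it is $q$-closed. From then until the cluster is exhausted, a $q$-open site is always available. So the cluster lies within the $q$-avalanche which has this site as its gate. Different clusters have different gates.

\emph{Case (b).} A gate $v_t$ has $x_t>q$, so $f_t\ge a_t(q)$. For $q=q_*$ we have $\Phi^a\ge c\Phi^f$, and the gates from case (a) suffice.

\emph{Case (c).} A hole $w$ cannot be invaded until the $q$-avalanche containing its cluster has ended. That avalanche ends with at least $s$ steps of weight at most $q<\omega(w)$. Afterwards $w$ is on the boundary, so all further steps before $w$ have weight less than $\omega(w)$. Thus the step at which $w$ is invaded has $b_t>s$. The number of pairs of holes is
\[
M\ge c\Phi^f(R')\,s\delta(s)=c\Phi^b(R').
\]

\emph{Case (d).} Choose the $M$ pairs by a fixed rule which uses only the open or closed status of sites at the levels defining the events $\mathcal G_{R_i}$. Exchanging the two weights in a pair changes neither these events nor the choice of pairs. Both holes reach the boundary during the same $q$-avalanche, and invading a hole adds nothing to the boundary. The exchange therefore swaps the two sites in the sequence $(v_t)$ and has no other effect.

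Condition on the pairs, the unordered set of weights in each pair, and all other weights. The assignments within pairs are independent fair coins, and the two times occupied by each pair are fixed. Let $t_1<\dots<t_M$ be the earlier times of the pairs. The site $v_{t_k-1}$ is determined by the first $k-1$ coins. At least one hole of the $k$-th pair is at distance at least $\ell$ from it. Given the first $k-1$ coins, then, $j_{t_k}\ge\ell$ with probability at least $1/2$. Hence there are at least $M/4$ such jumps, except with probability $e^{-M/8}$. Since $M\ge c(R'/\ell)^\theta\ge c\mu^{2\theta}$, this proves \eqref{eq:lower}.

It remains to construct the gates.

\begin{proof}[Proof of Proposition~\ref{prop:gates}]
With probability at least $c$, the event $\mathcal M(8h,R,p_c)$ occurs and $\Ann(3R,4R)$ contains a $p$-closed circuit around $o$. Condition on this event, on the outermost $p_c$-open circuits $\Gamma_z\subset\Ann(z;8h,16h)$, and on the weights on or outside them. There are at least $cV(R)/s$ attached sites $z$. By \eqref{eq:shield}, everything joined to one of their circuits by a $p$-open path is invaded before $T_{4R}$. By \eqref{eq:fresh}, the interiors of these circuits are independent. Fix an attached $z$. We build a cluster near $z$, and then a gate leading to it.

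\emph{The cluster.} Since $h\le L(q)$, the event $\mathcal M(r_0,h,q)$ centered at $z$ has probability at least $c$. It depends only on $B(z,2h)$. On this event, let $\Gamma$ be the innermost $q$-open circuit around $z$ in $\Ann(z;h,2h)$. By the choice of $K$, each of the two squares contains at least $s$ disjoint small circuits joined to $\Gamma$ by $q$-open paths inside $\Gamma$. In particular, the cluster of $\Gamma$ has at least $s$ sites there.

Suppose that $q=q_*$, and apply \eqref{eq:fresh} to the small circuits. The center of such a circuit is a hole if its weight lies in $(q,p_c]$ and all other sites inside the circuit are $q$-open. Each circuit encloses a bounded number of sites, so this has probability at least $c\eps(h)\ge c\delta(s)$, independently for different circuits. Since $s\delta(s)\ge c$, with probability at least $c$ there are at least $cs\delta(s)$ holes in each square. The two squares are at distance $h\ge2\ell$, so we can pair these holes.

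Let $\mathcal I_z$ be the event that $\Gamma$ exists, that its $q$-open cluster has at least $s$ sites when restricted to $\Gamma$ and its interior, and, if $q=q_*$, that this restricted cluster has the pairs of holes just described. We have shown that $\PP(\mathcal I_z)\ge c$. This event is determined by $\Gamma$ and the weights on or inside it.

\emph{The gate.} Condition further on $\Gamma$ and on those weights. The weights in the region strictly between $\Gamma$ and $\Gamma_z$ are still independent and uniform. Let $\mathcal J_u$ be the event that a $u$-open path in this region joins a neighbor of $\Gamma$ to a neighbor of $\Gamma_z$. For $u\in[q,p]$ we have $h\le L(u)$. Whatever the shapes of the two circuits, the paths in item 5 make $w$ pivotal for $\mathcal J_u$. Russo's formula gives
\begin{equation}\label{eq:gate}
\PP(\mathcal J_p\setminus\mathcal J_q)=\int_q^p\sum_w\PP(w\text{ is pivotal for }\mathcal J_u)\,du\ge c(p-q)h^2\pi_4(h)\ge c\,\frac{p-q}{\delta(s)} .
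\end{equation}
Call $z$ \emph{successful} if $\mathcal I_z\cap(\mathcal J_p\setminus\mathcal J_q)$ occurs. In that case the $q$-open cluster of $\Gamma$ lies inside $\Gamma_z$, and it is joined to $\Gamma_z$ by a $p$-open path. So the cluster and its holes are invaded before $T_{4R}$.

By \eqref{eq:gate}, the number of successful sites dominates a binomial variable with mean at least
\[
c\,\frac{V(R)}{s}\cdot\frac{p-q}{\delta(s)}=c\Phi^a(R)\ge c .
\]
With probability at least $c$ it is at least half of this lower bound. Let $\mathcal G_R$ be the intersection of that event with the one on which we first conditioned. The circuits $\Gamma_z$ are far from each other and from $o$, so (i) and (ii) hold.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

We now prove \eqref{eq:cutoff} and, in cases (a)--(d), the estimate
\begin{equation}\label{eq:upper}
\PP(N>\lambda\Phi)\le C\lambda^{-c}.
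\end{equation}
Both follow from a bound for each individual site.

\begin{proposition}\label{prop:upper}
Let $R\ge\ell$ and $R/2<|v|\le R$. For $x\in[0,1]$ put $\rho(x)=\min\{\ell,L(x)\}$. Then for $q\le p_c$,
\begin{enumerate}[(a)]
\item $\PP\big(v=v_t\text{ for some $t$ with }x_t>q,\ a_t(q)\ge s\big)\le C\pi_1(R)\,(p_c-q+\eps(R))\,\dfrac{V(\rho(q))}{\eps(\rho(q))\,s^2}$;
\item $\PP\big(v=v_t\text{ for some $t$ with }f_t\ge s\big)\le C\pi_1(R)/s$;
\item $\PP\big(v=v_t\text{ for some $t$ with }b_t\ge s\text{ or }j_t\ge\ell\big)\le C\pi_1(R)\,\delta(s)$.
\end{enumerate}
\end{proposition}

Assume the proposition for now, and sum it over $v\in B(R)$, one dyadic annulus at a time. In an annulus of radius $R'<\ell$, apply it with $s$ replaced by the smaller number $V(R')$. Such an annulus contributes at most $C$ in (a) and (b), and at most $CV(R')\eps(R')$ in (c). By \eqref{eq:growth}, for $R\ge\ell$ the expected number of steps of the relevant kind with $v_t\in B(R)$ is at most
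\begin{equation}\label{eq:space}
C\big(\Phi(R)+\log(2s)\big)
\end{equation}
in each of the four cases of Theorem~\ref{thm:sharp}. In case (a) we have used that $\rho(q)=\ell$. If instead $s\ge s_q$, then $\rho(q)=L(q)$, and $p_c-q+\eps(R')\le C\eps(L(q))$ for $R'\ge\ell$. So \eqref{eq:space} then holds for $q$-avalanches with $\Phi(R)=V(R)s_q/s^2$.

Take $\mu=\lambda^{1/4}$ and $R=\mu\,\ell(n)$. By Lemma~\ref{lem:time}, the first $n$ steps lie in $B(R)$ with probability at least $1-C\mu^{-c}$. By \eqref{eq:growth}, $\Phi(R)\le C\mu^2\Phi(\ell(n))$. Markov's inequality now gives \eqref{eq:cutoff}. It also gives \eqref{eq:upper}, because in cases (a)--(d), \eqref{eq:growth} and \eqref{eq:room} imply $\Phi(\ell(n))\ge cn^{c}\ge c\log(2s)$.

To prove the proposition, we dominate the size of an avalanche near $v$ by a variable which does not involve $\omega(v)$. Fix $1\le h\le\xi$, put $p=p_c+\eps(\xi)$, and let $x\le p$. (The letter $h$ is now a free parameter.) We say that a set $U$ is \emph{$x$-admissible} if it is connected, contains $v$, and has at most one $x$-closed site other than $v$. We consider two situations.
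\begin{itemize}
\item[(S$_1$)] The set $U$ is $x$-admissible, and a $p$-open path joins a neighbor of $v$ to the boundary of $B(v,\xi)$.
\item[(S$_4$)] In addition, $U\setminus\{v\}$ is $x$-open, and the path in (S$_1$) lies in a set $G\not\ni v$ with the following properties. The set $G$ is disjoint from $U$, and every boundary site of $G$ other than $v$ is $x$-closed.
\end{itemize}
Put $g_1=V^2$ and $g_4=V/\eps$. Both functions are increasing.

\begin{lemma}\label{lem:local}
For $j\in\{1,4\}$ there is a variable $W_j(x)$, depending only on the weights in $B(v,\xi)\setminus\{v\}$, such that
\[
\EE W_j(x)^2\le C\pi_1(\xi)\,g_j(\rho),\qquad\text{where }\rho=\min\{h,L(x)\},
\]
and such that $W_j(x)\ge V(h)$ whenever {\rm(S$_j$)} holds for a set $U$ with $|U|\ge V(h)$ or $U\not\subset B(v,h/4)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of powers of two in $[16r_0,h/4]$. For $r\in\mathcal R$, let $E_r$ be the event that the following three conditions hold.
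\begin{enumerate}[(i)]
\item The annulus $\Ann(v;r_0,(r\wedge\rho)/8)$ has a $p$-open crossing if $j=1$. It has four disjoint crossings, alternately $p$-open and $x$-closed, if $j=4$.
\item At least one of $\Ann(v;r/8,r/4)$ and $\Ann(v;r/4,r/2)$ has an $x$-open crossing.
\item The annulus $\Ann(v;4r,\xi)$ has a $p$-open crossing.
\end{enumerate}
If (S$_j$) holds and $U\not\subset B(v,r)$, then $E_r$ occurs. This is immediate except for (i) with $j=4$. In that case both $G$ and $U\setminus\{v\}$ contain $p$-open crossings of the annulus. These avoid the boundary of $G$, which separates them. By planar duality that boundary contains two disjoint crossings which alternate with them, and these are $x$-closed.

Conditions (i)--(iii) concern disjoint sets of sites. If $\rho<h$ then $x<p_c$, so item 2 applies to (ii). Together with items 3 and 4, this gives
\begin{equation}\label{eq:Er}
\PP(E_r)\le C\,\pi_j(r\wedge\rho)\;e^{-cr/\rho}\;\frac{\pi_1(\xi)}{\pi_1(r)} .
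\end{equation}

Let $Y_r'$ be the number of $w\in\Ann(v;r,2r)$ from which an $x$-open path leaves $B(w,r/4)$. Let $Y_r''$ be the size of the largest $x$-open cluster of the subgraph $\Ann(v;r/2,3r)$. Put $Y_r=1+Y_r'+6Y_r''$. For every $x$-admissible $U$,
\begin{equation}\label{eq:Yr}
|U\cap\Ann(v;r,2r)|\le Y_r .
\end{equation}
To see this, take an $x$-open site $w$ of this intersection which is not counted by $Y'_r$. Its cluster lies in $B(w,r/4)$, so it is not adjacent to $v$. As $U$ is connected, the cluster must be adjacent to the exceptional closed site of $U$. There are at most six such clusters.

The variable $Y_r$ is independent of $E_r$, and
\begin{equation}\label{eq:Y2}
\EE Y_r^2\le CV(r)^2 .
\end{equation}
Indeed, consider two sites at distance $d$ which are both counted by $Y'_r$, or which lie in one cluster of $\Ann(v;r/2,3r)$. They have $p$-open arms to distance $d/24$ in disjoint boxes. Since $r\le L(p)$, this has probability at most $C\pi_1(d)^2\le C(r/d)\pi_1(r)^2$. Summing over pairs gives \eqref{eq:Y2}.

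For the largest $r\in\mathcal R$, redefine $Y_r$ to be $V(h)$, which preserves \eqref{eq:Y2}. Let $E_*$ be the event that $\Ann(v;r_0,\xi)$ has a $p$-open crossing. Let $C_0$ be a constant larger than both $V(128r_0)$ and $|B(v,32r_0)|$, and set
\[
W_j(x)=C_0\one_{E_*}+\sum_{r\in\mathcal R}Y_r\one_{E_r}.
\]
Suppose that (S$_j$) holds. If $\mathcal R$ is empty, the first term is at least $V(h)$. If $U\not\subset B(v,\max\mathcal R)$, the last term equals $V(h)$. Otherwise $W_j(x)\ge|U|$ by \eqref{eq:Yr}. This proves the domination.

By \eqref{eq:Er} and \eqref{eq:Y2},
\[
\|Y_r\one_{E_r}\|_2\le C\pi_1(\xi)^{1/2}\times\begin{cases} g_j(r)^{1/2}& \text{if } r\le\rho,\\ g_j(\rho)^{1/2}(r/\rho)^3e^{-cr/\rho}&\text{if } r>\rho.\end{cases}
\]
Here we used $V^2\pi_4/\pi_1\asymp V/\eps$. Minkowski's inequality and \eqref{eq:growth} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
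For bounded $R$ the right sides are bounded below, so assume that $R$ is large. Put
\[
\xi_k=2^{-k}R/16,\qquad p_k=p_c+\eps(\xi_k),\qquad h_k=\min\{\ell,\xi_k\}
\]
for $0\le k\le k_*$, where $k_*$ is the last index with $\xi_k\ge1$. Let $H_k$ be the event that $\Ann(R/8,R/4)$ contains a $p_k$-open circuit around $o$, joined to infinity by a $p_k$-open path which avoids $B(v,R/16)$ and $o$. Let $H_{-1}=\emptyset$. The events $H_k$ increase with $k$, and they do not depend on the weights in $B(v,R/16)$.

Such a path can be built from crossings of rectangles of geometrically growing size, placed on the side of $o$ opposite to $v$. Item 2 therefore gives
\begin{equation}\label{eq:Hk}
\PP(H_k^c)\le Ce^{-c2^k}.
\end{equation}
In particular $\PP(H_{k_*}^c)\le Ce^{-cR}$. This is at most a constant times each of the claimed bounds, so we may work on $H_k\setminus H_{k-1}$ for some $k\le k_*$.

On $H_k$, the invasion touches an infinite $p_k$-open cluster before it enters $B(v,R/16)$. From then on it takes only $p_k$-open sites. Thus if $v=v_t$, then $\omega(v)\le p_k$, and $G_{t-1}$ contains a $p_k$-open path from a neighbor of $v$ to the boundary of $B(v,\xi_k)$.

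We next identify the set $U$. At any step $t$, every boundary site of $G_{t-1}$ other than $v_t$ is heavier than $v_t$. So if $x\le x_t$ and $v_{t+1},\dots,v_{t+i}$ are all $x$-open, then none of these sites is adjacent to $G_{t-1}$. It follows that $\{v_t,\dots,v_{t+i}\}$ is connected. We use this observation as follows.
\begin{itemize}
\item In (a), take $x=q$ and $U=\{v_{t+i}:0\le i<a_t(q)\}$. Then (S$_4$) holds with $G=G_{t-1}$, and $|U|\ge s$.
\item In (b), take $x=\omega(v)$ and $U=\{v_{t+i}:0\le i<f_t\}$. Again (S$_4$) holds with $G=G_{t-1}$, and $|U|\ge s$.
\item In (c), take $x=\omega(v)$ and $U=\{v_{t-b_t},\dots,v_t\}$. The observation, applied at step $t-b_t$, shows that $U$ is connected. Its only $x$-closed site is $v_{t-b_t}$, so (S$_1$) holds. Either $|U|\ge s$, or $v_{t-1}\in U$ is at distance at least $\ell$ from $v$.
\end{itemize}
Let $W_{j,k}(x)$ be the variable of Lemma~\ref{lem:local} with $\xi=\xi_k$ and $h=h_k$. Since $V(h_k)\le s$ and $h_k\le\ell$, in each case we obtain $W_{j,k}(x)\ge V(h_k)$.

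Because $\ell\le R$, \eqref{eq:arms} and \eqref{eq:growth} give $V(h_k)\ge c4^{-k}s$ and $\pi_1(\xi_k)\le C4^k\pi_1(R)$. Hence, for $x\le p_k$,
\begin{equation}\label{eq:W}
\PP\big(W_{j,k}(x)\ge V(h_k)\big)\le C\,64^k\,\pi_1(R)\,\frac{g_j(\rho(x))}{s^2}.
\end{equation}
The event $H_{k-1}^c$, the weight $\omega(v)$ and the family $(W_{j,k}(x))_{x\le p_k}$ are independent, since they involve disjoint sets of sites.

In (a), the weight $\omega(v)$ must lie in $(q,p_k]$. This interval has length at most $C4^k(p_c-q+\eps(R))$. Multiply this by \eqref{eq:W} at $x=q$ and by $\PP(H_{k-1}^c)$, and sum over $k$ using \eqref{eq:Hk}. This proves (a).

In (b) and (c), we integrate \eqref{eq:W} over $x=\omega(v)$ and then sum over $k$. The probability in question is at most
\[
\frac{C\pi_1(R)}{s^2}\int_0^1g_j(\rho(x))\,dx .
\]
The set of $x$ with $L(x)\ge r$ has length at most $4\eps(r)$. The functions $\eps g_4=V$ and $\eps g_1=V\cdot V\eps$ grow at least like a power, by \eqref{eq:growth}. Therefore
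\[
\int_0^1g_j(\rho(x))\,dx\le C\sum_{i\ge0:\,2^i\le\ell}\eps(2^i)g_j(2^i)\le C\eps(\ell)g_j(\ell).
\]
The right side is $Cs$ when $j=4$, which proves (b). It is $Cs^2\delta(s)$ when $j=1$, which proves (c).
\end{proof}

Together, \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:cutoff} prove Theorem~\ref{thm:sharp}.

\end{document}
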